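# Quasi-Polynomial Frege Proofs of Monotone Implications in Modal Logics with Converse

Claude

*Autonomous unpublished manuscript*

## Abstract

Frege systems for modal logics such as $\mathsf K$, $\mathsf{S4}$ and $\mathsf{GL}$ have unconditional exponential lower bounds, obtained by monotone interpolation. It has remained open whether these bounds on proof size extend to the basic logics with converse: the tense logic $\mathsf{Kt}$ and the symmetric logics $\mathsf{KB}$, $\mathsf{KDB}$ and $\mathsf{KTB}$.

We show that, in these logics, a classical Frege proof that a formula $f$ is monotone can be turned into a Frege proof of $f(\Box\vec p)\to\Box f(\vec p)$ at quasi-polynomial cost. No extension or substitution rule is used. Hence monotone interpolation fails for these systems, and converse gives an exponential speed-up over $\mathsf K$, already on formulae of modal depth one. Moreover, a super-quasi-polynomial Frege lower bound for any of the four logics, by any method, would imply such a bound for classical Frege proofs or for Boolean formulae computing a problem in PSPACE.

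## 1 Introduction

In 1979, Cook and Reckhow [CR79] made the size of proofs in Hilbert-style calculi, which they called *Frege systems*, a subject of complexity theory. Superpolynomial lower bounds for classical Frege systems have been sought ever since. For modal logic, such bounds were found by Hrubeš [Hru07, Hru09]. In its simplest form, his argument takes a formula $f$ that defines a monotone Boolean function, and extracts a small monotone circuit for $f$ from any short proof of the *monotone implication*
$$f(\Box p_1,\dots,\Box p_n)\to\Box f(p_1,\dots,p_n).$$
Monotone circuit lower bounds then become proof size lower bounds. The method has been extended to all transitive logics of unbounded branching [Jer09] and to substructural and linear logics [Jal21, AJ26]. Conditional results are known for bounded branching [Jer23], and a survey is given in [Akb25].

The modal argument attaches a new root to a model and uses the fact that the old worlds cannot see it. It therefore does not apply to logics with *converse*, such as the tense logic $\mathsf{Kt}$ or the logic $\mathsf{KB}$ of symmetric frames.

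The closest earlier result on such logics is due to Jeřábek [Jer09], who proved that extended Frege and substitution Frege systems are polynomially equivalent for all extensions of $\mathsf{KB}$. Substitution makes the implications above easy whenever the monotonicity of $f$ is easy to prove, so they have proofs with few *lines*. However, the formulae in those lines may be exponentially large. This leaves open whether Frege proofs with converse admit monotone interpolation, and exponential lower bounds, when measured by *size*.

We answer the first question negatively, and show that the second cannot be answered positively without a breakthrough in classical complexity. Our results are the following.

1. In $\mathsf{Kt}$ and $\mathsf{KB}$, a monotone implication has a Frege proof that is only quasi-polynomially larger than a classical proof of the monotonicity of $f$ (Thm. 1).
2. There are explicit $\mathsf K$-theorems with quasi-polynomial Frege proofs in $\mathsf{Kt}$ and $\mathsf{KB}$ that need exponentially many lines in $\mathsf K$ (Thm. 2).
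3. If PSPACE has quasi-polynomial formulae and classical Frege is quasi-polynomially bounded, then so is Frege for $\mathsf{Kt}$, $\mathsf{KB}$, $\mathsf{KDB}$ and $\mathsf{KTB}$ (Thm. 3).

The main difficulty is the size of definitions. With converse, nearby worlds can compete bit by bit until neighbouring survivors carry the same label, as in the ruling set algorithm of Awerbuch *et al.* [AGLP89]. But each round refers twice to the survivors of the previous round, so the defining formula doubles in size.

We avoid this by storing many sets side by side in a single formula, on mutually non-adjacent parts of the model. These parts form a configuration that we call a *spider*. One modality then updates all the sets at once, and the previous formula occurs only once. An induction of logarithmic depth supplies the hypotheses under which spiders exist.

**Outline.** Sect. 2 fixes the proof systems. Sect. 3 finds spiders, Sect. 4 refutes them, and Sect. 5 carries out the induction. Sect. 6 gives the applications and Sect. 7 concludes.

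## 2 Preliminaries

Formulae are built from variables using $\top,\bot,\neg,\wedge,\vee,\to,\Box$ and $\blacksquare$. We put $\Diamond:=\neg\Box\neg$, $\blacklozenge:=\neg\blacksquare\neg$ and $[n]:=\{1,\dots,n\}$.

**Definition 1 (Frege Systems).** *Classical Frege* consists of modus ponens and a finite complete set of classical axiom schemata. The modal systems are as follows.

- $\mathsf K$ adds the schema $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$ and the rule $\phi/\Box\phi$.
- $\mathsf{Kt}$ has this schema and rule for both boxes, together with $\phi\to\Box\blacklozenge\phi$ and $\phi\to\blacksquare\Diamond\phi$.
- $\mathsf{KB}$ is $\mathsf K$ with $\phi\to\Box\Diamond\phi$. Adding $\Diamond\top$ gives $\mathsf{KDB}$, and adding $\Box\phi\to\phi$ gives $\mathsf{KTB}$.

Only $\mathsf{Kt}$ has $\blacksquare$ in its language. A derivation is a sequence of formulae, called *lines*, and its *size* is the total number of symbols. All rules may be applied to hypotheses.

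Replacing $\blacksquare$ by $\Box$ turns a $\mathsf{Kt}$-proof into a $\mathsf{KB}$-proof, so we work in $\mathsf{Kt}$ until Sect. 6. We assume $n\ge2$, and call a formula or derivation *short* if its size is $2^{(\log n)^{O(1)}}$.

We use set-theoretic language for lines. We write $\phi\sqsubseteq\psi$ for the line $\phi\to\psi$ and $\phi\equiv\psi$ for the line $\phi\leftrightarrow\psi$. We say that $\phi$ *is empty* for the line $\neg\phi$. Choosing an index with some property means distinguishing cases on a disjunction over all indices. Our derivations use three kinds of reasoning.

**(R1) Fixed rules.** A fixed rule that preserves truth at all worlds of every Kripke model is derivable in $\mathsf{Kt}$ by completeness (cf. [BRV01]). Its instances therefore have derivations of linear size. Examples are the monotonicity of the modalities, the distribution of diamonds over $\vee$, and *conjugacy*:
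$$\phi\wedge\Diamond\psi\sqsubseteq\Diamond(\psi\wedge\blacklozenge\phi),\qquad \psi\wedge\blacklozenge\phi\sqsubseteq\blacklozenge(\phi\wedge\Diamond\psi).$$
In particular, $\phi\wedge\Diamond\psi$ is empty iff $\blacklozenge\phi\wedge\psi$ is. Iterating fixed rules handles long conjunctions and disjunctions, and the replacement of equivalents, at polynomial cost.

**(R2) Counting.** For a list $\phi_1,\dots,\phi_N$, let $\#_k\,\phi_k\ge r$ be the usual threshold formula obtained by recursively halving the list [AGG01]. It is built from the $\phi_k$ with $\wedge,\vee,\top,\bot$ and has $N^{O(\log N)}$ connectives. We write $\#_k\,\phi_k\le r$ for $\neg(\#_k\,\phi_k\ge r+1)$.

By induction on the halving, these formulae are provably equivalent to Buss's counting formulae [Bus87]. Thus the basic laws of cardinality (monotonicity, additivity, complementation and invariance under reindexing) have classical proofs of size quasi-polynomial in $N$. Such proofs are short whenever $N$ is quasi-polynomial in $n$.

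**(R3) Transfer.** If $\theta$ is built with $\wedge,\vee,\top,\bot$, then induction on $\theta$ gives polynomial-size proofs of
$$\Diamond(\gamma\wedge\theta(\vec\phi))\sqsubseteq\theta\big((\Diamond(\gamma\wedge\phi_k))_k\big),\qquad \theta\big((\Box(\gamma\to\phi_k))_k\big)\sqsubseteq\Box(\gamma\to\theta(\vec\phi)),$$
and of their mirror images. We apply this to threshold formulae.

## 3 Short Proofs Part I: Finding Spiders

A countermodel to a monotone implication contains an edge from a world satisfying $A:=f(\Box\vec p)$ to a world satisfying $B:=\neg f(\vec p)$. The vector $\vec x:=\Box\vec p$ at the source lies below the vector $\vec y:=\vec p$ at the target. In Sect. 5 we argue by induction on the difference between their numbers of ones.

The inductive hypothesis will provide a threshold $m$ with two properties. The union of $\vec x$ over any definable nonempty set of $A$-predecessors has more than $m$ ones. The intersection of $\vec y$ over any definable nonempty set of $B$-successors has at most $m$ ones.

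In this section and the next, $A,B,x_1,\dots,x_n,y_1,\dots,y_n$ are variables and $0\le m<n$.

**Definition 2 (Hypotheses).** For $k\in[n]$ and any formula $\chi$, we allow the hypotheses
$$
\begin{aligned}
&(\mathrm E) && A\wedge x_k\sqsubseteq\Box(B\to y_k),\\
&(\mathrm{In}_\chi) && B\wedge\blacklozenge(A\wedge\chi)\sqsubseteq \#_k\,\blacklozenge(A\wedge\chi\wedge x_k)\ge m+1,\\
&(\mathrm{Out}_\chi) && A\wedge\Diamond(B\wedge\chi)\sqsubseteq \#_k\,\Diamond(B\wedge\chi\wedge\neg y_k)\ge n-m.
\end{aligned}
$$

Our goal is a short derivation, from these hypotheses, that $A\wedge\Diamond B$ is empty. We fix the index set
$$I:=\{0,1,\dots,n,*\}\cup\{t^+,t^-\mid t\in[n^2]\}.$$

**Definition 3 (Spider).** A *spider* consists of a short formula $V$, called the *hub*, and a *leg* of short formulae $(L_i,P_i,Q_i)$ for each $i\in I$. The following lines must have short derivations, where $\ell_k:=\Box(L_k\to y_k)$ for $k\in[n]$.

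- **(S1)** $V\sqsubseteq A$ and $L_i\sqsubseteq B$.
- **(S2)** $V\sqsubseteq\Diamond L_i$, $\ L_i\sqsubseteq\blacklozenge P_i$ and $P_i\sqsubseteq\Diamond Q_i$.
- **(S3)** $V\wedge\Diamond Q_i$ is empty, and so is $P_i\wedge\Diamond(L_j\vee Q_j)$ for $i\ne j$.
- **(S4)** $V\sqsubseteq\#_k\,\ell_k\le m$.

Each leg is thus a zigzag $V\to L_i\leftarrow P_i\to Q_i$, and (S3) excludes all other edges from the hub or the $P_i$ into the $L_j$ or $Q_j$.

**Lemma 1.** *There are quasi-polynomially many spiders such that the emptiness of $A\wedge\Diamond B$ has a short derivation from the hypotheses and the emptiness of their hubs.*

*Proof.* Fix $h\in[n]$. For $\Gamma,\Delta,\Theta\subseteq[n]$ define
$$
\begin{aligned}
Q&:=B\wedge\neg y_h\wedge\textstyle\bigwedge_{j\in\Theta}\neg y_j, &
P&:=A\wedge\textstyle\bigwedge_{j\in\Gamma}x_j\wedge\Diamond Q,\\
L&:=B\wedge\textstyle\bigwedge_{j\in\Delta}\neg y_j\wedge\blacklozenge P, &
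W(\Gamma,\Delta,\Theta)&:=A\wedge x_h\wedge\Diamond L.
\end{aligned}
$$
The formula $W$ is antitone in its three arguments. By (E), it is empty when $\Gamma\cap\Delta\neq\emptyset$. Moreover, $W(\Gamma,\Delta,\Theta)$ implies each of
$$
\begin{aligned}
&\#_j\,W(\Gamma\cup\{j\},\Delta,\Theta)\ge m+1, &&(1)\\
&\#_j\,W(\Gamma,\Delta\cup\{j\},\Theta)\ge n-m, &&(2)\\
&\#_j\,W(\Gamma,\Delta,\Theta\cup\{j\})\ge n-m. &&(3)
\end{aligned}
$$
These follow from $(\mathrm{In}_P)$, $(\mathrm{Out}_L)$ and $(\mathrm{Out}_Q)$ respectively, after moving the threshold out of the diamonds by (R3).

*Splitting.* A *pattern* is a partial map $\alpha$ from $[n]^2$ to $\{0,1\}$. It determines three sets as follows. If $\alpha(j,j')=1$, put $j$ and $j'$ into $\Gamma$. If $\alpha(j,j')=0$, put $j$ into $\Delta$ and $j'$ into $\Theta$. Write $W_\alpha,L_\alpha,P_\alpha,Q_\alpha$ for the resulting formulae. We claim that
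$$W_\alpha\sqsubseteq\bigvee_{e\notin\operatorname{dom}\alpha}\big(W_{\alpha[e\mapsto0]}\wedge W_{\alpha[e\mapsto1]}\big).\tag{4}$$

Since $(m+1)+(n-m)>n$, (1) and (2) give a $j$ for which both $W(\Gamma\cup\{j\},\Delta,\Theta)$ and $W(\Gamma,\Delta\cup\{j\},\Theta)$ hold. Applying (1) to the former and (3) to the latter gives a $j'$ with
$$W(\Gamma\cup\{j,j'\},\Delta,\Theta)\wedge W(\Gamma,\Delta\cup\{j\},\Theta\cup\{j'\}).$$
Take $e=(j,j')$. If $e$ were in the domain of $\alpha$, then $j$ would lie in the first two arguments of one of these conjuncts, making it empty. This proves (4).

*Shattering.* We now use Pajor's method of counting shattered sets [Paj85]; see [AHHM21] for its use with partial functions. Let $d:=2\lceil\log_2|I|\rceil$, and let $M$ be least with $2^M>(n^2+1)^d$. Then $M=O(\log^2n)$.

Let $F$ range over the subsets of $[n]^2$ of size at most $d$; there are fewer than $2^M$ of them. Put
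$$\mathrm{Sh}_{\alpha,F}:=\bigwedge_{\beta:F\to\{0,1\}}W_{\alpha\cup\beta}$$
if $F$ is disjoint from $\operatorname{dom}\alpha$, and $\mathrm{Sh}_{\alpha,F}:=\bot$ otherwise. Let $\nu:=\bigwedge_{|F|=d}\neg\mathrm{Sh}_{\emptyset,F}$. By downward induction on $|\alpha|\le M$ we derive
$$\nu\wedge W_\alpha\sqsubseteq\#_F\,\mathrm{Sh}_{\alpha,F}\ge2^{M-|\alpha|}.$$

For $|\alpha|=M$, the set $F=\emptyset$ is a witness. Otherwise choose $e$ by (4). If $\mathrm{Sh}_{\alpha[e\mapsto b],F}$ holds for some $b$, then $e\notin F$, and both $\mathrm{Sh}_{\alpha,F}$ and $\mathrm{Sh}_{\emptyset,F}$ hold. In particular $|F|<d$, by $\nu$. If it holds for both values of $b$, then $\mathrm{Sh}_{\alpha,F\cup\{e\}}$ holds as well. Hence the count for $\alpha$ is at least the sum of the counts for its two extensions, as required.

Only patterns of size at most $M+d$ occur here, so the derivation is short. For $\alpha=\emptyset$ the count is impossibly large, and we obtain
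$$W_\emptyset\sqsubseteq\bigvee_{|F|=d}\mathrm{Sh}_{\emptyset,F}.\tag{5}$$

*The spiders.* For each $F$ of size $d$, fix distinct maps $\alpha_i:F\to\{0,1\}$ for $i\in I$, each with $d/2$ ones. This is possible since $\binom d{d/2}\ge2^{d/2}\ge|I|$.

For each of the $n$ cyclic shifts $\sigma$ of $[n]$, extended to $I$ by the identity, define a spider. Its $i$-th leg is $(L_\alpha,P_\alpha,Q_\alpha)$ with $\alpha=\alpha_{\sigma(i)}$, and its hub is
$$V:=\mathrm{Sh}_{\emptyset,F}\wedge\#_k\,\ell_k\le m.$$
Conditions (S1), (S2) and (S4) are immediate. The first part of (S3) follows from (E) at coordinate $h$. For the second part, given two distinct legs, some $(j,j')\in F$ has value $1$ in the pattern of the first and $0$ in the pattern of the second. Apply (E) at $j$ and at $j'$.

Now assume that all these hubs are empty, for all $h$, $F$ and $\sigma$. Consider the $n\times n$ matrix with entries $\Box(L_{\alpha_i}\to y_k)$ for $i,k\in[n]$. By (Out), $\mathrm{Sh}_{\emptyset,F}$ implies that each row has at most $m$ true entries. One of the $n$ cyclic diagonals then has at most $m$ true entries, so $\mathrm{Sh}_{\emptyset,F}$ implies one of the hubs. By (5), $W_\emptyset$ is empty. By conjugacy,
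$$B\wedge\blacklozenge(A\wedge x_h)\wedge\blacklozenge\big(A\wedge\Diamond(B\wedge\neg y_h)\big)$$
is empty for every $h$.

By $(\mathrm{In}_\top)$, the formula $B\wedge\blacklozenge A$ implies the second conjunct for at least $m+1$ values of $h$. It also implies $\blacklozenge(A\wedge\Diamond B)$, and so, by $(\mathrm{Out}_\top)$ and (R3), it implies the third conjunct for at least $n-m$ values of $h$. Therefore $B\wedge\blacklozenge A$ is empty, and so is $A\wedge\Diamond B$. ∎

## 4 Short Proofs Part II: Refuting Spiders

We fix a spider and derive that its hub is empty. We first show how the legs serve as registers, then write a program for them, and finally analyse its run.

### 4.1 Registers

Put $P:=\bigvee_{i\in I}P_i$ and $Q:=\bigvee_{i\in I}Q_i$. By (S2) and (S3), the formulae $V$ and $P_i$ for $i\in I$ are pairwise disjoint. For nonempty $J\subseteq I$, define
$$D_J\phi:=\Big(V\vee\bigvee_{i\in J}P_i\Big)\wedge\Diamond\Big(\bigvee_{i\in J}(L_i\vee Q_i)\wedge\blacklozenge\phi\Big).$$
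One may think of $D_J^r\phi$ as the $r$-neighbourhood of $\phi$ along the legs in $J$. The operator $D_J$ is monotone in $J$ and in $\phi$, distributes over $\vee$, and preserves emptiness. For $\phi,\psi\sqsubseteq V\vee\bigvee_{i\in J}P_i$, conjugacy and (S2) give
$$\phi\sqsubseteq D_J\phi,\qquad \phi\wedge D_J\psi\text{ is empty iff }D_J\phi\wedge\psi\text{ is empty}.\tag{6}$$

**Definition 4 (State, Step, Mask).** A *state* is a formula $X\sqsubseteq V\vee P$. Its *hub content* is $H:=X\wedge V$, and its *registers* are $R_i:=X\wedge P_i$.

Let $L'_k:=L_k\wedge\neg y_k$ for $k\in[n]$, and $L'_i:=L_i$ for the other indices. The *reading* of register $i$ is
$$G_i:=V\wedge\Box(L'_i\to\blacklozenge R_i).$$
There are two kinds of *step*:
$$
\begin{aligned}
\mathrm{Spread}_J&:\quad X\mapsto(V\vee P)\wedge\Diamond\Big(\big(Q\vee\textstyle\bigvee_{i\in J}L_i\big)\wedge\blacklozenge X\Big),\\
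\mathrm{Read}_J&:\quad X\mapsto(V\vee P)\wedge\Box\Big(\big(Q\vee\textstyle\bigvee_{i\in J}L'_i\big)\to\blacklozenge X\Big).
\end{aligned}
$$
We apply $\mathrm{Read}_J$ only when $H$ is empty.

We also use *masks*, which do not count as steps. To *clear* $R_i$ or $H$ is to conjoin $X$ with $\neg P_i$ or $\neg V$, respectively. To *restrict* $H$ to $\gamma$ is to conjoin $X$ with $V\to\gamma$. Finally, to *write to* $J$ is to apply $\mathrm{Spread}_J$ and then clear $H$.

Each operation uses $X$ exactly once. Polynomially many operations therefore produce a short formula.

**Lemma 2.** *For a short state, the following have short derivations.*

1. *$\mathrm{Spread}_J$ replaces $H\vee\bigvee_{i\in J}R_i$ by its image under $D_J$. For $i\in J$, the new $R_i$ is $P_i\wedge D_{\{i\}}(H\vee R_i)$, and the new $G_i$ contains the old $H$.*
2. *$\mathrm{Read}_J$ sets $H$ to $\bigwedge_{i\in J}G_i$.*
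3. *In any step other than $\mathrm{Spread}_J$ with $i\in J$, the new $R_i$ depends only on the old $R_i$, and lies between $R_i$ and $D_{\{i\}}R_i$. No step shrinks a register or its reading.*
4. *For $k\in[n]$, we have $V\wedge\ell_k\sqsubseteq G_k$ and $\neg\ell_k\wedge G_k\sqsubseteq D_{\{k\}}R_k$. For $i\notin[n]$, we have $G_i\sqsubseteq D_{\{i\}}R_i$. If $R_i\equiv P_i$, then $G_i\equiv V$.*

*Proof.* By (S3),
$$Q_i\wedge\blacklozenge X\equiv Q_i\wedge\blacklozenge R_i,\qquad L_i\wedge\blacklozenge X\equiv L_i\wedge\blacklozenge(H\vee R_i).$$
Also by (S3), the disjuncts $L_j,Q_j$ with $j\ne i$ may be dropped under the conjunct $P_i$, and all $Q_j$ may be dropped under the conjunct $V$. This gives the new contents stated in items 1 and 2.

By (S2) and conjugacy,
$$L_i\wedge\blacklozenge H\sqsubseteq\blacklozenge\big(P_i\wedge\Diamond(L_i\wedge\blacklozenge H)\big).$$
Together with $H\sqsubseteq\Box\blacklozenge H$, this shows that the new $G_i$ contains $H$.

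In item 3, the same simplification shows that the new $R_i$ is one of
$$P_i\wedge\Diamond(Q_i\wedge\blacklozenge R_i),\quad P_i\wedge\Box(Q_i\to\blacklozenge R_i),\quad P_i\wedge\Box((Q_i\vee L_i')\to\blacklozenge R_i).$$
Both bounds follow from $R_i\sqsubseteq\Box\blacklozenge R_i$ and $P_i\sqsubseteq\Diamond Q_i$. A register that is written to does not shrink either, by item 1 and (6).

Item 4 follows from (S2) and $\neg\ell_k\equiv\Diamond L'_k$. ∎

### 4.2 The Program

We regard $\vec\ell$ as the label of a hub world, and call the world *alive* if it satisfies $\bigwedge_{k\in[n]}G_k$. Register $k$ thus marks the region in which the $k$-th bit may still be $0$.

In round $t$, which deals with a bit $k$, we compute a set $Y_t$ of alive worlds that have $\ell_k$ and are close to a permitted zero. We then forbid zeros in bit $k$ throughout a large neighbourhood of $Y_t$.

This requires the complement of that neighbourhood. However, negating the state would complement every register at once. We therefore record $Y_t$ in register $t^+$, and compute the complement in register $t^-$ for use in the *next* run of the whole program. After enough runs, these registers stabilise.

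Let $J_0:=\{0,1,\dots,n,*\}$ and $J_t:=J_0\cup\{t^+,t^-\}$. Put $D:=D_{J_0}$ and $\delta:=9n$.

**Definition 5 (Sweep).** A *sweep* has three phases.

*Main phase.* For $c=1,\dots,n$, perform the following *pass*. Clear $R_*$. Then, for $k=1,\dots,n$, carry out *round* $t:=(c-1)n+k$:

- **(a)** Apply $\mathrm{Read}_{\{k\}}$, restrict $H$ to $\neg\ell_k$, clear $R_0$, apply $\mathrm{Spread}_{\{0\}}$, and write to $\{0\}$.
- **(b)** Apply $\mathrm{Read}_{\{0,1,\dots,n\}}$ and restrict $H$ to $\ell_k$. Call this hub content $Y_t$. Write to $\{*,t^+\}$.
- **(c)** Call the current reading of register $t^-$ by the name $Z_t$. Apply $\mathrm{Read}_{\{k,t^-\}}$, restrict $H$ to $\neg\ell_k$, clear $R_k$, and write to $\{k\}$.

After these $n$ rounds, finish the pass by doing the following for $k=1,\dots,n$:

- **(d)** Apply $\mathrm{Read}_{\{k,*\}}$, restrict $H$ to $\neg\ell_k$, clear $R_k$, and write to $\{k\}$.

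A pass has exactly $\delta$ steps.

*Broadcast phase.* For $t=1,\dots,n^2$, clear $H$, $R_{t^-}$ and all $R_i$ with $i\in J_0$, and then apply $\mathrm{Spread}_{J_t}$ exactly $5\delta n+1$ times.

*Negation phase.* Replace $X$ by $\big(\neg X\wedge\bigvee_tP_{t^-}\big)\vee\bigvee_{k\in[n]}P_k$.

We start from the state $\bigvee_{k\in[n]}P_k$ and perform $n^2+1$ sweeps. This takes $O(n^6)$ operations, so all states are short. Each sweep begins with $R_k\equiv P_k$ for $k\in[n]$, and with everything else empty except possibly the registers $t^-$.

**Lemma 3.** *In the last sweep, the following have short derivations.*

1. *$Z_t\wedge D^{4\delta n}Y_t$ is empty.*
2. *$Z_t\equiv V$, given that $Y_t$ is empty.*

*Proof.* Let $O_t^s$ be the content of register $t^-$ after $s$ sweeps. In the main phase, this register is first used in instruction (c) of round $t$, after $Y_t$ has been computed. By Lem. 2, the formula $Y_t$ of sweep $s+1$ therefore depends only on $O_1^s,\dots,O_{t-1}^s$.

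Register $t^+$ receives only $Y_t$, and the hub and all other registers of $J_t$ are cleared before the $t$-th broadcast. Hence $O_t^{s+1}$ depends only on $Y_t$.

By induction on $t$, we obtain $O_t^s\equiv O_t^{s+1}$ for $t\le s\le n^2$. Formally, we run through two consecutive sweeps in parallel, and derive the equivalence of the relevant contents after each operation by Lem. 2 and replacement. In particular, the last sweep begins and ends with equivalent contents $O_t$ in register $t^-$.

(1) At the start of the $t$-th broadcast, Lem. 2 gives $Y_t\sqsubseteq G_{t^+}\sqsubseteq D_{J_t}R_{t^+}$. From the end of that broadcast until the negation phase, $R_{t^-}$ therefore contains $P_{t^-}\wedge D_{J_t}^{5\delta n}Y_t$. Hence $O_t\wedge D_{J_t}^{5\delta n}Y_t$ is empty.

Fewer than $\delta n$ steps of the sweep precede the reading $Z_t$, so $Z_t\sqsubseteq D_{J_t}^{\delta n}O_t$. The claim follows from (6) and $J_0\subseteq J_t$.

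(2) If $Y_t$ is empty, then $R_{t^+}$ stays empty, and the broadcast phase leaves $R_{t^-}$ empty. Thus $O_t\equiv P_{t^-}$, and $Z_t\equiv V$ by Lem. 2. ∎

### 4.3 Analysis of the Last Sweep

From now on we refer only to the last sweep. We write $Y_{c,k}$ and $Z_{c,k}$ for the formulae of round $(c-1)n+k$. Let $E_k^c$ be the content of register $k$ after $c$ passes, and let $S^c:=\bigwedge_{k\in[n]}G_k$ be the set of alive worlds at that time.

We show that no world is alive at the end, and then that no pass can remove all the alive worlds.

**Lemma 4.** *There is a short derivation that $S^n$ is empty.*

*Proof.* By Lem. 2, one step moves content by at most one application of $D$. Following pass $c$ step by step gives, for $i,k\in[n]$,
$$E_k^c\vee Y_{c,k}\sqsubseteq D^\delta E_k^{c-1},\qquad E_k^c\sqsubseteq D^\delta Z_{c,k},\qquad E_i^c\sqsubseteq D^\delta\bigvee_kY_{c,k}.\tag{7}$$
For the first inclusion, note that register $k$ only receives subsets of $\neg\ell_k\wedge G_k$. Also, $Y_{c,k}$ lies in the reading of register $0$, which has just been cleared and filled from $\neg\ell_k\wedge G_k$. The second inclusion is due to instruction (c). The third is due to (d), since register $*$ receives only the sets $Y_{c,k}$ during the pass.

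Let $r_c:=2\delta(n-c)$ and $N_k^c:=D^{r_c}E_k^c$. We derive the line $\#_k\,N_k^c\le n-c$ by induction on $c$.

*Base case.* For $c=0$ the bound is trivial.

*Inductive step.* By (7), we have $N_k^c\sqsubseteq N_k^{c-1}$ for all $k$, and
$$\bigvee_iN_i^c\sqsubseteq\bigvee_kD^{r_c+\delta}Y_{c,k}.$$
Again by (7), $D^{r_c+\delta}Y_{c,k}\sqsubseteq N_k^{c-1}$. This formula is also disjoint from $N_k^c$: indeed $N_k^c\sqsubseteq D^{r_c+\delta}Z_{c,k}$ and $2(r_c+\delta)\le4\delta n$, so (6) and Lem. 3(1) apply. Thus the count for $c$ is either zero or strictly smaller than the count for $c-1$.

For $c=n$, we conclude that every $E_k^n$ is empty. By Lem. 2(4), $S^n\sqsubseteq V\wedge\bigwedge_k\ell_k$. This is empty by (S4), as $m<n$. ∎

**Lemma 5.** *For $c\in[n]$, the emptiness of $S^{c-1}$ has a short derivation from the hypotheses and the emptiness of $S^c$.*

*Proof.* During the pass, the reading $G_k$ for $k\in[n]$ can shrink only in instructions (c) and (d). It always contains $V\wedge\ell_k$. By Lem. 2, after (c) it contains the previous $G_k\wedge Z_{c,k}$, and after (d) it contains the previous $G_k\wedge G_*$. In particular, if $Y_{c,k}$ is empty, then instruction (c) does not shrink $G_k$, by Lem. 3(2).

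We first show, by downward induction on $k$, that $Y_{c,k}$ is empty. At the end of its instruction (b), $Y_{c,k}$ lies in $G_1,\dots,G_n$ and in $G_*$. It survives instruction (c) of its own round because it implies $\ell_k$. It survives the later rounds of the pass by the inductive hypothesis. It survives every instruction (d) because it remains in $G_*$. Hence $Y_{c,k}\sqsubseteq S^c$, which is empty.

It follows that $S:=S^{c-1}$ lies in $G_1,\dots,G_n$ in all rounds of the pass. In instruction (a) for bit $k$, the content written to register $0$ therefore contains $V\wedge\Diamond(L_0\wedge\blacklozenge(S\wedge\neg\ell_k))$. Consequently
$$S\wedge\ell_k\wedge\Diamond\big(L_0\wedge\blacklozenge(S\wedge\neg\ell_k)\big)\sqsubseteq Y_{c,k},$$
so the left-hand side is empty.

By (E) and (S1), $S\wedge x_k\sqsubseteq\ell_k$. Applying conjugacy twice, we obtain
$$S\wedge\Diamond\big(L_0\wedge\blacklozenge(S\wedge x_k)\big)\sqsubseteq\ell_k\qquad\text{for all }k\in[n].\tag{8}$$
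On the other hand, $S\sqsubseteq\Diamond(L_0\wedge\blacklozenge S)$ by (S2) and conjugacy. So $(\mathrm{In}_S)$ and (R3) give
$$S\sqsubseteq\#_k\,\Diamond\big(L_0\wedge\blacklozenge(S\wedge x_k)\big)\ge m+1.$$
With (8), this yields $S\sqsubseteq\#_k\,\ell_k\ge m+1$. Hence $S$ is empty by (S4). ∎

**Proposition 1.** *There is a short derivation, from the hypotheses of Def. 2, that $A\wedge\Diamond B$ is empty.*

*Proof.* For each spider, Lem. 4 and Lem. 5 show that $S^0$ is empty, and $S^0\equiv V$ by Lem. 2(4). Now apply Lem. 1. ∎

## 5 Short Proofs Part III: Removing the Hypotheses

For a modality-free formula $f(p_1,\dots,p_n)$, let
$$\mathrm{Mon}(f):=\Big(\bigwedge_k(p_k\to q_k)\wedge f(\vec p)\Big)\to f(\vec q).$$
The formula $f$ may contain negations.

**Theorem 1.** *If $\mathrm{Mon}(f)$ has a classical Frege proof of size $s$, then $f(\Box\vec p)\to\Box f(\vec p)$ has a Frege proof of size $s^{O(1)}2^{(\log n)^{O(1)}}$ in $\mathsf{Kt}$. The same holds in $\mathsf{KB}$ and in every axiomatic extension of either logic.*

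*Proof.* Let $0\le a\le b\le n$. An *instance for* $[a,b]$ is a tuple of formulae $(A,B,\vec x,\vec y)$ for which we have proved (E) and the lines
$$A\sqsubseteq f(\vec x)\wedge\#_k\,x_k\ge a,\qquad B\sqsubseteq\neg f(\vec y)\wedge\#_k\,y_k\le b.$$
By recursion on $b-a$, we prove that $A\wedge\Diamond B$ is empty. The theorem is the case of the instance $(f(\Box\vec p),\neg f(\vec p),\Box\vec p,\vec p)$ for $[0,n]$.

*Base case.* Let $a=b$. We express negation by a threshold, as Berkowitz [Ber82] did for slice functions. Since $A\wedge\neg x_k\sqsubseteq\#_{j\ne k}\,x_j\ge a$, (E) and (R3) give
$$A\wedge\neg x_k\sqsubseteq\Box(B\to\#_{j\neq k}\,y_j\ge a)\sqsubseteq\Box(B\to\neg y_k).$$
Starting from this line and (E), induction on subformulae yields $A\wedge g(\vec x)\sqsubseteq\Box(B\to g(\vec y))$ whenever $g$ is a subformula of $f$ or the negation of one. For $g=f$, we get $A\sqsubseteq\Box\neg B$.

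*Inductive step.* Let $m:=\lfloor(a+b)/2\rfloor$, so that $m<n$. Substitute the instance into the derivation of Prop. 1. It remains to prove the hypotheses (Out) and (In) that occur in it.

For $(\mathrm{Out}_\chi)$, put
$$B':=B\wedge\chi,\qquad x'_k:=\Box(B'\to y_k),\qquad A':=A\wedge\#_k\,x_k'\ge m+1.$$
By (E), $A\wedge x_k\sqsubseteq x'_k$. A substitution instance of $\mathrm{Mon}(f)$ therefore gives $A'\sqsubseteq f(\vec x')$. Thus $(A',B',\vec x',\vec y)$ is an instance for $[m+1,b]$. By recursion, $A'\wedge\Diamond B'$ is empty. Counting complements gives $(\mathrm{Out}_\chi)$.

For $(\mathrm{In}_\chi)$, put
$$A':=A\wedge\chi,\qquad y_k':=\blacklozenge(A'\wedge x_k),\qquad B':=B\wedge\#_k\,y_k'\le m.$$
By (E) and conjugacy, $B\wedge y'_k\sqsubseteq y_k$, so $\mathrm{Mon}(f)$ gives $B'\sqsubseteq\neg f(\vec y')$. Also, $A'\wedge x_k\sqsubseteq\Box y'_k$ is an axiom. Thus $(A',B',\vec x,\vec y')$ is an instance for $[a,m]$. By recursion and conjugacy, $B'\wedge\blacklozenge A'$ is empty, which is $(\mathrm{In}_\chi)$.

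*Size.* Let $q=2^{(\log n)^{O(1)}}$ bound both the derivation of Prop. 1 and the threshold formulae on $n$ variables. The recursion has depth at most $\lceil\log_2(n+1)\rceil$ and branching at most $q$.

The formulae of a child instance arise by substituting those of its parent into formulae of size $q^{O(1)}$. Each level therefore *multiplies* their size by $q^{O(1)}$. There are thus $q^{O(\log n)}$ instances, with formulae of size at most $s\,q^{O(\log n)}$. The work at each instance is polynomial in this bound, which gives the claimed size. ∎

## 6 Applications: Speed-Up and Lower Bounds

### 6.1 An Exponential Speed-Up

The *odd factor* function takes a bipartite graph with $v$ vertices on each side, given by $n=v^2$ bits. It has value $1$ iff every connected component has an even number of vertices. It is monotone, and Cavalar *et al.* [CGR⁺25, Thm. 2] proved that its monotone circuits require size $2^{n^{\Omega(1)}}$.

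**Theorem 2.** *There are $\mathsf K$-theorems $\phi_n$ of modal depth one that have Frege proofs of size $2^{(\log n)^{O(1)}}$ in $\mathsf{Kt}$ and in $\mathsf{KB}$, but whose Frege proofs in $\mathsf K$ require $2^{n^{\Omega(1)}}$ lines.*

*Proof.* For $r\le4v$, let $C^r$ be the matrix of formulae expressing "distance at most $r$". The matrices $C^0$ and $C^1$ are explicit, and $C^r$ is the Boolean product $C^{\lfloor r/2\rfloor}C^{\lceil r/2\rceil}$. These formulae are short. Let $f$ say that every row of $C^{2v}$ has an even number of true entries, and put $\phi_n:=f(\Box\vec p)\to\Box f(\vec p)$.

*Upper bound.* By associativity and induction on $r+r'$, classical Frege proves $C^{r+r'}=C^rC^{r'}$. By counting, the ball around any vertex stops growing before radius $2v$. Hence $C^{2v}$ is provably an equivalence relation.

If $\vec p\le\vec q$, then each class for $\vec q$ is the disjoint union of the classes for $\vec p$ that it contains, indexed by their least elements. Additivity of counting now gives a short proof of $\mathrm{Mon}(f)$, and Thm. 1 applies.

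*Lower bound.* We recall Hrubeš's argument [Hru09]. Take a $\mathsf K$-proof of $\phi_n$ with $N$ lines. For $z\in\{0,1\}^n$, let $T_z$ be the least set of formulae such that:

- it contains all lines of the proof, and all $p_k$ with $z_k=1$;
- it contains $\psi$ whenever it contains $\phi$ and $\phi\to\psi$, and the axiom $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$ is a line.

All members of $T_z$ hold in the one-point model with valuation $z$. So $f(\vec p)\in T_z$ implies $f(z)=1$.

Conversely, take a Boolean assignment that makes $\Box\phi$ true iff $\phi\in T_z$. It satisfies every line, by induction on the proof. If $f(z)=1$, then it satisfies $f(\Box\vec p)$ by monotonicity, and so $f(\vec p)\in T_z$.

The closure $T_z$ is reached within $N$ rounds. Thus the odd factor function has a monotone circuit of size $O((N+n)^2)$, which forces $N\ge2^{n^{\Omega(1)}}$. ∎

**Corollary 1.** *Monotone interpolation fails for Frege systems of axiomatic extensions of $\mathsf{Kt}$ or $\mathsf{KB}$. That is, the monotone circuit size of $f$ is not bounded by any quasi-polynomial in the size of a proof of $f(\Box\vec p)\to\Box f(\vec p)$.*

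*Proof.* Take the formulae $\phi_n$ of Thm. 2. ∎

### 6.2 A Barrier to Lower Bounds

Cor. 1 rules out one method. We now show that monotone implications account for all the modal reasoning needed in the four basic logics. Call a proof system *quasi-polynomially bounded* if every theorem of size $s$ has a proof of size $2^{(\log s)^{O(1)}}$.

**Theorem 3.** *Let $\Lambda\in\{\mathsf{Kt},\mathsf{KB},\mathsf{KDB},\mathsf{KTB}\}$. If Frege for $\Lambda$ is not quasi-polynomially bounded, then either classical Frege is not quasi-polynomially bounded, or some language in PSPACE has no Boolean formulae of quasi-polynomial size.*

*Proof.* Assume that both alternatives fail, and let $\phi$ be a $\Lambda$-theorem of size $s$. We use a bounded form of Pratt's type elimination [Pra79].

Let $[c]$ range over the boxes of $\Lambda$, and let $[\bar c]$ be the converse of $[c]$. In the symmetric logics both are $\Box$. Let $\Phi$ be the set of subformulae of $\phi$ and of $\Box\bot$.

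A *type* is a map $\tau:\Phi\to\{0,1\}$ that respects the Boolean connectives. For $\mathsf{KDB}$ we also require $\tau(\Box\bot)=0$. For $\mathsf{KTB}$ we require $\tau(\Box\psi)\le\tau(\psi)$ for all $\Box\psi\in\Phi$.

Define vectors $x^c(\tau)$ and $y^c(\tau)$ with the following coordinates.

- For each $[c]\psi\in\Phi$, there is a coordinate with values $\tau([c]\psi)$ and $\tau(\psi)$, respectively.
- For each $[\bar c]\psi\in\Phi$, there is a further coordinate with values $1-\tau(\psi)$ and $1-\tau([\bar c]\psi)$, respectively.

Let $U_0$ be the set of types. For $[c]\psi\in\Phi$, define
$$f_{r,c,\psi}(z)=1\quad\text{iff}\quad\tau'(\psi)=1\text{ for all }\tau'\in U_r\text{ with }z\le y^c(\tau').$$
This function is monotone. Let $U_{r+1}$ consist of the types $\tau$ such that
$$f_{r,c,\psi}(x^c(\tau))\le\tau([c]\psi)\qquad\text{for all }[c]\psi\in\Phi.$$

For $r\le s$, these sets and functions are computable from $\phi$ in polynomial space, by a recursion of depth $O(s)$. By our assumptions, they are expressed by formulae of quasi-polynomial size. Moreover, every classical tautology of quasi-polynomial size has a proof of quasi-polynomial size.

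*Every $\tau\in U_s$ has $\tau(\phi)=1$.* Build a tree whose root is labelled $\tau$. Consider a node at depth $j<s$ with label $\tau_1\in U_{s-j}$. For each $[c]\psi$ with $\tau_1([c]\psi)=0$, give it a child with a label $\tau_2\in U_{s-j-1}$ such that
$$x^c(\tau_1)\le y^c(\tau_2),\qquad\tau_2(\psi)=0.$$
Such a label exists by the definition of $U_{s-j}$. Add a $c$-edge to the child and a $\bar c$-edge back. For $\mathsf{KTB}$, also add all loops.

The result is a $\Lambda$-frame; for $\mathsf{KDB}$, note that the root has a child and every other node has a parent. Evaluate the variables according to the labels.

By induction on $\psi\in\Phi$, the truth value of $\psi$ at a node of depth $j$ agrees with its label whenever $\psi$ has modal depth at most $s-j$. In the modal case, all neighbours have depth at most $j+1$. If the label of the boxed formula is $1$, then the inequalities between $x$ and $y$, and the type condition for loops, give its argument the label $1$ at every relevant neighbour. If the label is $0$, a child is a witness. Since $\phi$ is valid on the frame, $\tau(\phi)=1$.

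*The proof of $\phi$.* Let $\vec\Phi$ be the tuple obtained by replacing each bit $\tau(\psi)$ with the formula $\psi$ itself. We prove the lines $U_r(\vec\Phi)$ for $r=0,\dots,s$ in turn. The line $U_0(\vec\Phi)$ follows classically from the axioms of $\Lambda$.

Suppose that $U_r(\vec\Phi)$ has been proved, and let $f:=f_{r,c,\psi}$. For each coordinate $k$, we have $x_k^c(\vec\Phi)\sqsubseteq[c]\,y^c_k(\vec\Phi)$, either trivially or by the converse axiom. Hence
$$f(x^c(\vec\Phi))\ \sqsubseteq\ f([c]\,y^c(\vec\Phi))\ \sqsubseteq\ [c]\,f(y^c(\vec\Phi))\ \sqsubseteq\ [c]\psi.$$
The first inclusion uses the tautology $\mathrm{Mon}(f)$. The second is a substitution instance of Thm. 1 or of its mirror image. The third uses necessitation and the tautology stating that $\tau\in U_r$ and $f(y^c(\tau))=1$ imply $\tau(\psi)=1$.

From these lines and $U_0(\vec\Phi)$, one more classical tautology gives $U_{r+1}(\vec\Phi)$. Finally, the tree argument shows that $U_s(\vec\Phi)\to\phi$ is an instance of a classical tautology.

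We have used polynomially many subproofs, each of quasi-polynomial size. Hence Frege for $\Lambda$ is quasi-polynomially bounded. ∎

## 7 Conclusion and Future Work

We have shown that converse lets a Frege proof carry a provably monotone formula across a modality at quasi-polynomial cost. Thus $\mathsf{Kt}$, although conservative over $\mathsf K$, can be exponentially more efficient on $\mathsf K$-theorems. An exponential Frege lower bound for $\mathsf{Kt}$, $\mathsf{KB}$, $\mathsf{KDB}$ or $\mathsf{KTB}$ would solve a major problem in classical proof complexity or circuit complexity.

Our bounds are quasi-polynomial, so they do not exclude a small superpolynomial lower bound by elementary means. It would be interesting to know whether Thm. 1 holds with polynomial overhead. The theorem also needs a small formula $f$, so it does not by itself give short proofs of Hrubeš's clique–colouring tautologies. Finally, our states and masks use Boolean negation, and we leave open whether the construction can be adapted to bi-intuitionistic logic.

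## References

[AGG01] A. Atserias, N. Galesi and R. Gavaldà. Monotone proofs of the pigeon hole principle. *Mathematical Logic Quarterly* 47, 2001.

[AGLP89] B. Awerbuch, A. Goldberg, M. Luby and S. Plotkin. Network decomposition and locality in distributed computation. In *FOCS*, 1989.

[AHHM21] N. Alon, S. Hanneke, R. Holzman and S. Moran. A theory of PAC learnability of partial concept classes. In *FOCS*, 2021.

[AJ26] A. Akbar Tabatabai and R. Jalali. Proof complexity of linear logics. arXiv:2601.22393, 2026.

[Akb25] A. Akbar Tabatabai. Proof complexity and feasible interpolation. arXiv:2505.03002, 2025.

[Ber82] S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.

[BRV01] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[Bus87] S. Buss. Polynomial size proofs of the propositional pigeonhole principle. *Journal of Symbolic Logic* 52, 1987.

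[CGR⁺25] B. Cavalar, M. Göös, A. Riazanov, A. Sofronova and D. Sokolov. Monotone circuit complexity of matching. arXiv:2507.16105, 2025.

[CR79] S. Cook and R. Reckhow. The relative efficiency of propositional proof systems. *Journal of Symbolic Logic* 44, 1979.

[Hru07] P. Hrubeš. Lower bounds for modal logics. *Journal of Symbolic Logic* 72, 2007.

[Hru09] P. Hrubeš. On lengths of proofs in non-classical logics. *Annals of Pure and Applied Logic* 157, 2009.

[Jal21] R. Jalali. Proof complexity of substructural logics. *Annals of Pure and Applied Logic* 172, 2021.

[Jer09] E. Jeřábek. Substitution Frege and extended Frege proof systems in non-classical logics. *Annals of Pure and Applied Logic* 159, 2009.

[Jer23] E. Jeřábek. On the proof complexity of logics of bounded branching. *Annals of Pure and Applied Logic* 174, 2023.

[Paj85] A. Pajor. *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann, 1985.

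[Pra79] V. Pratt. Models of program logics. In *FOCS*, 1979.
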